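\documentclass{article}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}
{\LARGE {\bf Coloring $H$-free graphs with five or more colors}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\small {\bf Abstract.} We determine, for every graph $H$ and every $k\ge 5$, the complexity of deciding whether a graph with no induced copy of $H$ is $k$-colorable. The cases left by earlier work are disjoint unions of a path $P_4$ and shorter paths. We prove that $5$-coloring is polynomial for $(P_4+rP_2)$-free graphs, for every fixed $r$, although the list version is NP-complete. We also prove that $5$-coloring is NP-complete for $(P_4+P_3)$-free graphs, and that $k$-coloring is NP-complete for $(P_4+P_2)$-free graphs when $k\ge 6$. A variant of the last construction shows that, for $k\ge 9$, the problem is NP-complete for $P_6$-free graphs with no hole of length at least~$5$. This answers a question of Hell and Huang for these values of~$k$.
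\end{quote}

\section{Introduction}

A \emph{$k$-coloring} of a graph gives each vertex a color from $\{1,\ldots,k\}$ so that adjacent vertices have different colors, and {\sc $k$-Coloring} is the problem of deciding whether a given graph has one. In {\sc List $k$-Coloring} each vertex $v$ comes with a list $L(v)\subseteq\{1,\ldots,k\}$, and we ask for an \emph{$L$-coloring}, in which every vertex takes a color from its list. A graph \emph{contains} $H$ if it has an induced subgraph isomorphic to $H$, and it is \emph{$H$-free} otherwise. We write $P_t$ and $C_t$ for the path and the cycle on $t$ vertices, $H+H'$ for a disjoint union, and $rH$ for the disjoint union of $r$ copies of $H$.

For which $H$ can $H$-free graphs be colored efficiently? When the number of colors is part of the input, the answer was given by Kr\'al', Kratochv\'{\i}l, Tuza and Woeginger \cite{KKTW}. For fixed $k$ the question has a long history, told in the survey \cite{GJPS}. We will use the following results.

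\begin{theorem}\label{thm:known}
Let $k\ge 5$ and $r\ge 1$ be fixed.
\begin{enumerate}
\item {\sc $k$-Coloring} is NP-complete for $H$-free graphs if $H$ contains a cycle \cite{EHK}, or $K_{1,3}$ \cite{LG}, or $P_6$ \cite{Huang}, or $P_5+P_2$ \cite{CHSZ}.
\item {\sc List $k$-Coloring}, and hence {\sc $k$-Coloring}, is polynomial for $(P_5+rP_1)$-free graphs \cite{CGKP,HKLSS} and for $rP_3$-free graphs \cite{CHS,HLS}.
\end{enumerate}
\end{theorem}

Hajebi, Li and Spirkl \cite{HLS} also proved that {\sc $k$-Coloring} is NP-complete for $2P_4$-free graphs when $k\ge 5$. What remains is the following, of which no case was settled as far as we know.

\begin{problem}\label{pb}
Let $k\ge 5$, and let $H$ contain $P_4+P_2$ and be contained in $P_4+rP_3$ for some $r$. What is the complexity of {\sc $k$-Coloring} for $H$-free graphs?
\end{problem}

The list version is NP-complete in all these cases, by a theorem of Couturier, Golovach, Kratsch and Paulusma \cite{CGKP} on $(P_4+P_2)$-free graphs. However, the usual way of removing lists is to add a precolored clique, and this may create $H$. We solve Problem~\ref{pb} completely. It turns out that with five colors the lists cannot always be removed.

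Let us fix some terminology. Let $G=(V,E)$ be a graph. A vertex \emph{sees} its neighbors and \emph{misses} the other vertices. We write $N(R)$ for the set of vertices that see a vertex of $R$, and say that $R$ \emph{dominates} $U$ if $U\subseteq N(R)$. A vertex is \emph{$T$-complete} if it sees all of $T$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. An \emph{induced matching} is a set of pairwise anticomplete edges. We often identify a set $Z$ with the subgraph it induces, and $\omega(Z)$ is the size of its largest clique. A non-empty set is \emph{co-connected} if it is connected in the complement of $G$. The \emph{co-components} of $Z$ are its maximal co-connected subsets. If $Y$ is one of them, every vertex of $Z\setminus Y$ is $Y$-complete.

Our main results are the following.

\begin{theorem}\label{thm:alg}
For every fixed $r\ge 1$, there is a polynomial-time algorithm that finds a $5$-coloring of a given $(P_4+rP_2)$-free graph, or decides that none exists.
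\end{theorem}

\begin{theorem}\label{thm:hard}
{\sc $k$-Coloring} is NP-complete for $(P_4+P_3)$-free graphs when $k\ge 5$, and for $(P_4+P_2)$-free graphs when $k\ge 6$.
\end{theorem}

They are proved in Sections~\ref{sec:alg} and~\ref{sec:hard}, after some lemmas in Section~\ref{sec:lemmas}.

\begin{corollary}\label{cor:main}
Let $H$ be a graph and let $k\ge 5$. Then {\sc $k$-Coloring} is polynomial for $H$-free graphs if, for some $r$,
\begin{itemize}
\item $H$ is contained in $rP_3$ or in $P_5+rP_1$, or
\item $k=5$ and $H$ is contained in $P_4+rP_2$.
\end{itemize}
In every other case it is NP-complete.
\end{corollary}
\emph{Proof.} The polynomial cases follow from Theorems~\ref{thm:known} and~\ref{thm:alg}. Suppose that we are in none of them. By Theorem~\ref{thm:known} we may assume that $H$ is a disjoint union of paths and contains neither $P_6$ nor $P_5+P_2$. Since $H$ is contained in no $rP_3$ and no $P_5+rP_1$, its largest component is $P_4$ and some other component has an edge. So $H$ contains $P_4+P_2$. If $k=5$, then $H$ is contained in no $P_4+rP_2$, so it contains $P_4+P_3$. Now apply Theorem~\ref{thm:hard}. \hfill$\Box$

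\medskip

One step of our algorithm resembles a device of Maffray and Trotignon \cite{MT}. To color the graphs with no odd hole, no antihole and no prism, they pair a co-connected set $T$ with the set of $T$-complete vertices. They adjust the pair until the other vertices attach to it in a very restricted way, and then work inside one side. We use no theorem of \cite{MT}, but we consider similar pairs for each of the five colors. A color class cannot meet both sides of such a pair. Once its side is chosen, every discarded vertex is complete to the side that is kept. So a color can be missing from a list only because of a neighbor, and this neighbor lies on chordless paths that we can exploit. After a bounded number of choices the lists are so regular that, with five colors, only an instance of {\sc 2-Sat} remains. With six colors the same regular structure can encode {\sc 3-Sat}.

Several other ingredients have precedents. Enclosing the solution in sets from a polynomial family is the container method of \cite{ACPRS}, and $P_4$-free containers are used in \cite{GLMN} for odd cycle transversals. Guessing a few dominating vertices is a standard step, see \cite{HKLSS}, and so is finishing with {\sc 2-Sat} \cite{Edwards}. Our reductions are relatives of those in \cite{CGKP,Huang}.

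\section{Some technical lemmas}\label{sec:lemmas}

We begin with a classical fact.

\begin{lemma}[\cite{Seinsche}]\label{lem:cograph}
A $P_4$-free graph with at least two vertices is not both connected and co-connected. Every $P_4$-free graph $Z$ has an $\omega(Z)$-coloring.
\end{lemma}

Such a coloring is easily found in polynomial time, by recursion on components and co-components.

In the rest of this section, $r\ge 1$ is fixed and $G=(V,E)$ is $(P_4+rP_2)$-free. A \emph{cell} of a set $W\subseteq V$ is a component of $W$ with at least two vertices. We say that $W$ is \emph{$\rho$-guarded} if it is $P_4$-free and there is a set $R\subseteq V$ of at most $\rho$ vertices, the \emph{guards}, with the following property:
\begin{quote}
for every cell $Z$ of $W$ and every $w\in V\setminus W$, some guard sees $w$ and is anticomplete to $Z$.
\end{quote}

\begin{lemma}\label{lem:dom}
Let $U,J$ be disjoint stable sets such that $J$ dominates $U$. Then either $U$ is dominated by at most $r+3$ vertices of $J$, or there is an induced matching $M$ with $r+4$ edges such that every vertex of $J$ has a neighbor in at most one edge of $M$.
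\end{lemma}
\emph{Proof.} Let $D$ be a minimal subset of $J$ that dominates $U$. We may assume $|D|\ge r+4$. For each $d\in D$ there is a vertex $u_d\in U$ whose only neighbor in $D$ is $d$. The edges $du_d$ form an induced matching. If no vertex of $J$ sees two of the vertices $u_d$, any $r+4$ of these edges give the second outcome.

So suppose that $j\in J$ sees $u_d$ and $u_{d'}$, where $d\ne d'$. Then $j\notin D$, and $Q=d\,u_d\,j\,u_{d'}$ is a chordless path. Let $U'$ be the set of vertices of $U$ that miss $d$, $d'$ and $j$, and let $D'$ be a minimal subset of $D\setminus\{d,d'\}$ that dominates $U'$. As above, there is an induced matching with $|D'|$ edges between $D'$ and $U'$. Both $D'$ and $U'$ are anticomplete to $Q$, so $|D'|\le r-1$. Hence $D'\cup\{d,d',j\}$ dominates $U$ and has at most $r+2$ vertices. \hfill$\Box$

\medskip

For an induced matching $M$, let $W_M$ be the set of vertices that have a neighbor in at most one edge of $M$. Let $\cal W$ be the family that consists of the sets $W_M$ with $|M|=r+4$, and of all stable sets of the form $V\setminus N(R)$ with $|R|\le 4r+12$.

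\begin{lemma}\label{lem:cont}
Every member of $\cal W$ is $(2r+8)$-guarded. Every color class of a $5$-coloring of $G$ is included in a member of $\cal W$.
\end{lemma}
\emph{Proof.} A stable set has no cell and needs no guard. Consider a set $W_M$. A $P_4$ in $W_M$ would have neighbors in at most four edges of $M$, and so would be anticomplete to $r$ others. Thus $W_M$ is $P_4$-free.

The ends of the edges of $M$ are in $W_M$. Suppose that two of these edges lie in the same cell $Z$. Their four ends form a co-connected set, so they lie in one co-component $Y$ of $Z$. By Lemma~\ref{lem:cograph} there is a vertex in $Z\setminus Y$. It is $Y$-complete, contrary to the definition of $W_M$. So the edges of $M$ lie in distinct cells. Every vertex outside $W_M$ has neighbors in two of these edges, and any cell is anticomplete to at least one of the two. Hence the $2r+8$ vertices of $M$ are guards for $W_M$.

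Now let $I$ be a color class, and let $J$ be a maximal stable set that includes $I$. The set $V\setminus J$ is dominated by $J$ and is the union of four stable sets. Apply Lemma~\ref{lem:dom} to each of them. If the second outcome ever holds, then $J\subseteq W_M$. Otherwise some $R\subseteq J$ with $|R|\le 4r+12$ dominates $V\setminus J$, and $J=V\setminus N(R)$. \hfill$\Box$

\medskip

Let $W$ be $P_4$-free, let $Z$ be a cell of $W$, and let $Y$ be a co-component of $Z$. \emph{Narrowing $Z$ to $Y$} means replacing $W$ by $W'=W\setminus(Z\setminus Y)$.

\begin{lemma}\label{lem:narrow}
With this notation:
\begin{enumerate}
\item $\omega(Y)<\omega(Z)$;
\item for every stable set $I\subseteq W$, one can choose $Y$ so that $I\subseteq W'$;
\item if $W$ is $\rho$-guarded, then $W'$ is $(\rho+2)$-guarded.
\end{enumerate}
\end{lemma}
\emph{Proof.} By Lemma~\ref{lem:cograph} the set $Z\setminus Y$ is not empty, and its vertices are $Y$-complete. This proves the first item. The second holds because $I\cap Z$ is empty or co-connected.

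Every cell of $W'$ is included in a cell of $W$, so the old guards still serve for the vertices outside $W$. By Lemma~\ref{lem:cograph}, either $Y$ is a single vertex or $Y$ is disconnected. Take as new guards that single vertex, or two vertices from different components of $Y$. The components of $Y$ are components of $W'$, so every cell of $W'$ is anticomplete to a new guard. Finally, each new guard sees all of $W\setminus W'$. \hfill$\Box$

\medskip

Now let $L$ assign to each vertex a subset of $\{1,\ldots,5\}$, and put $V_e=\{v\mid e\in L(v)\}$. Note that $L$ and the sequence $(V_1,\ldots,V_5)$ determine each other. A \emph{bad triple} is a triple $(z,v,w)$ of distinct vertices such that
\begin{itemize}
\item $z$ sees $v$ and $w$;
\item the lists $L(z),L(v),L(w)$ pairwise intersect;
\item some color of $L(z)\cap L(v)$ is not in $L(w)$.
\end{itemize}
We call $L$ \emph{tame} if every $V_e$ is $P_4$-free and there is no bad triple.

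\begin{lemma}\label{lem:few}
If $V_1,\ldots,V_5$ are $\rho$-guarded, then a family of pairwise anticomplete bad triples has at most $5(r+1)\rho$ members.
\end{lemma}
\emph{Proof.} For each triple $(z,v,w)$ of the family, pick a color $e\in (L(z)\cap L(v))\setminus L(w)$. The edge $zv$ lies in a cell of $V_e$ and $w\notin V_e$, so some guard $p$ of $V_e$ sees $w$ and is anticomplete to $\{z,v\}$. There are at most $5\rho$ possible pairs $(e,p)$. If the lemma fails, some pair is obtained for $r+2$ triples $(z_i,v_i,w_i)$, $1\le i\le r+2$. Then $z_1w_1pw_2$ is a chordless path, and together with the edges $z_iv_i$ ($3\le i\le r+2$) it induces $P_4+rP_2$, a contradiction. \hfill$\Box$

\medskip

The next lemma holds in every graph. It is the only step of the algorithm that would fail with six colors.

\begin{lemma}\label{lem:tame}
If $L$ is tame, then in polynomial time one can find an $L$-coloring or decide that none exists.
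\end{lemma}
\emph{Proof.} For an edge $uv$ put $L(uv)=L(u)\cap L(v)$, and call the edge \emph{live} if this set is not empty. The absence of bad triples is equivalent to the following:
\begin{equation}\label{eq:tame}
\mbox{If $zv$ and $zw$ are live and $L(zv)\ne L(zw)$, then $L(v)\cap L(w)=\emptyset$.}
\end{equation}
In particular, the lists of two edges with a common end are equal or disjoint.

We apply three rules as long as possible. If a list is empty, we answer no. If some color of $L(u)$ is in the list of no neighbor of $u$, we delete $u$, which can take that color later. If $L(v)=\{e\}$, we give $v$ the color $e$, delete $v$, and remove $e$ from the lists of its neighbors.

The second rule clearly keeps $L$ tame. For the third, let $z$ be a neighbor of $v$ with $e\in L(z)$. Since $L(zv)=\{e\}$, every edge at $z$ whose list contains $e$ has list $\{e\}$. Hence every edge that remains live keeps its list. The lists of vertices only shrink, so (\ref{eq:tame}) is preserved.

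When no rule applies, every vertex has at least two colors in its list, and $L(u)$ is partitioned by the lists of the live edges at $u$. Call these sets the \emph{parts} of $u$. We claim that:
\begin{equation}\label{eq:parts}
\mbox{Every vertex has at most two parts.}
\end{equation}
Indeed, by (\ref{eq:tame}), a vertex with three parts would have three neighbors with pairwise disjoint lists. These lists would contain at least six colors.

For a non-empty set $A$ of colors, let $G_A$ be the subgraph induced by the vertices that have $A$ as a part. Every edge of $G_A$ has a list that includes $A$, and hence has list exactly $A$. Moreover $G_A$ is $P_4$-free, since it lies in $V_e$ for any $e\in A$.

An $L$-coloring makes each vertex \emph{choose} one of its parts, namely the one that contains its color. This choice satisfies:
\begin{equation}\label{eq:choice}
\mbox{For each $A$, no clique of $|A|+1$ vertices all choose $A$.}
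\end{equation}
Conversely, take a choice that satisfies (\ref{eq:choice}). By Lemma~\ref{lem:cograph} we can color the vertices that choose $A$ with the colors of $A$, for each $A$. The result is an $L$-coloring. Indeed, if adjacent vertices $u,v$ received the same color, that color would lie in $L(uv)$, and so both would have chosen the part $L(uv)$.

By (\ref{eq:parts}), a choice is described by one Boolean variable for each vertex with two parts. Condition (\ref{eq:choice}) gives one clause for each clique $Q$ of size $|A|+1$ in $G_A$: some vertex of $Q$ with two parts chooses its other part. There are polynomially many clauses, as $|Q|\le 6$. We claim that each has at most two literals.

This is clear if $|A|=1$. Suppose that $|A|\ge 2$ and that $u_1,u_2,u_3\in Q$ have other parts $A_1,A_2,A_3$. Since $L(u_iu_j)=A$, the sets $A,A_1,A_2,A_3$ are pairwise disjoint. So they cover the five colors and $|A_1|=1$. Let $w$ be a neighbor of $u_1$ with $L(u_1w)=A_1$. By (\ref{eq:tame}), $L(w)$ is disjoint from $L(u_2)\cup L(u_3)=A\cup A_2\cup A_3$. Thus $|L(w)|=1$, a contradiction.

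We are left with an instance of {\sc 2-Sat}, which can be solved in polynomial time. \hfill$\Box$

\section{Proof of Theorem \protect{\ref{thm:alg}}}\label{sec:alg}

Let $G=(V,E)$ be $(P_4+rP_2)$-free, with $n$ vertices. Define constants
$$c=2^{20}(r+1),\qquad \rho_t=(2r+8)\,c^{\,t},\qquad B=5\rho_{95}.$$
The algorithm considers every sequence $(V_1,\ldots,V_5)$ that can be obtained by taking five members of $\cal W$ and performing at most $B$ narrowings on them. Whenever the corresponding list assignment is tame, it applies Lemma~\ref{lem:tame}. It outputs any coloring found in this way, and answers no if there is none.

\medskip

{\bf Remark 1.} The family $\cal W$ has $n^{O(r)}$ members and can be listed in time $n^{O(r)}$. A narrowing is specified by a color and a vertex of the co-component that is kept, so there are at most $5n$ choices at each step. Tameness is tested by inspecting sets of at most four vertices. Hence the algorithm runs in polynomial time. We have made no attempt to reduce the exponent.

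\medskip

Suppose that $G$ has a $5$-coloring, with classes $I_1,\ldots,I_5$. In particular $\omega(G)\le 5$. It suffices to show that the algorithm considers a tame sequence with $I_e\subseteq V_e$ for every $e$.

By Lemma~\ref{lem:cont} we can start with $\rho_0$-guarded sets $V_e\in{\cal W}$ such that $I_e\subseteq V_e$. Each time we narrow a cell of $V_e$, we do it so that $I_e$ stays in $V_e$, as Lemma~\ref{lem:narrow} allows. A cell of $V_e$ is called an \emph{$e$-cell}, and a \emph{cell} is now any set that is an $e$-cell for some $e$.

The narrowings are grouped into rounds. We will check that:
\begin{equation}\label{eq:round}
\begin{minipage}{0.8\textwidth}
If all five sets are $\rho$-guarded at the start of a round, then each of them is narrowed at most $(c-1)\rho/2$ times during that round.
\end{minipage}
\end{equation}
By Lemma~\ref{lem:narrow}, the sets are then $\rho_t$-guarded after $t$ rounds, and $95$ rounds use at most $B$ narrowings. The rounds are of two kinds.

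\medskip

{\bf Phase 1:} \emph{Making the cells uniform.}

Say that a cell $Z$ is \emph{uniform} if, for every color $e$, either $Z\subseteq V_e$ or $Z\cap V_e$ is stable. In a round of Phase~1 we narrow, for every color $f$, each $f$-cell that is not uniform at the start of the round.

Let us check (\ref{eq:round}). Let $Z$ be an $f$-cell that is not uniform, so that for some $e$ the set $Z\cap V_e$ has a component $Z_0$ with an edge, and $Z_0\ne Z$. Since $Z$ is connected, some $w\in Z\setminus Z_0$ sees a vertex $z\in Z_0$, and then $w\notin V_e$. Let $v$ be a neighbor of $z$ in $Z_0$. The lists of $z,v,w$ all contain $f$, so $(z,v,w)$ is a bad triple inside $Z$. Distinct $f$-cells are anticomplete. By Lemma~\ref{lem:few}, at most $5(r+1)\rho$ of them are narrowed, and (\ref{eq:round}) holds.

\begin{lemma}\label{lem:ph1}
After at most $20$ rounds, every cell is uniform.
\end{lemma}
\emph{Proof.} We first claim that:
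\begin{equation}\label{eq:inside}
\begin{minipage}{0.8\textwidth}
A cell that is not uniform at the end of a round is included in a cell that was narrowed in that round.
\end{minipage}
\end{equation}
Let $Z$ be such an $f$-cell. If $Z$ was not an $f$-cell at the start of the round, it comes from the narrowing of a larger $f$-cell, and we are done. Otherwise it was not narrowed, so it was uniform. Let $e$ be a color such that, at the end of the round, $Z\cap V_e$ contains an edge and $Z\not\subseteq V_e$. At the start $Z\cap V_e$ also contained that edge, so $Z$ was included in $V_e$, and hence in an $e$-cell. This $e$-cell was narrowed, since some vertex of $Z$ has left $V_e$. Thus (\ref{eq:inside}) holds.

Suppose that a $21$st round is needed. By (\ref{eq:inside}) there are sets $Z_1\supseteq\cdots\supseteq Z_{21}$ and colors $f_1,\ldots,f_{21}$ such that $Z_t$ is an $f_t$-cell narrowed in round $t$. If $s<t$ and $f_s=f_t$, then $Z_t$ lies in the co-component to which $Z_s$ was narrowed, so $\omega(Z_t)<\omega(Z_s)$. As $2\le\omega(Z_t)\le 5$ for all $t$, each color occurs at most four times among $f_1,\ldots,f_{21}$. This is impossible. \hfill$\Box$

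\medskip

{\bf Phase 2:} \emph{Removing the bad triples.}

Now every cell is uniform. For a cell $Z$, put $A(Z)=\{e\mid Z\subseteq V_e\}$. We observe that:
\begin{equation}\label{eq:ecell}
\mbox{$Z$ is an $e$-cell for every $e\in A(Z)$.}
\end{equation}
Indeed, say that $Z$ is an $f$-cell, and let $Z'$ be the $e$-cell that includes it. Then $Z'\cap V_f$ contains an edge, so $Z'\subseteq V_f$ by uniformity. Since $Z'$ is connected, $Z'=Z$.

\emph{Splitting} $Z$ means narrowing it in $V_e$ for every $e\in A(Z)$. Different colors may keep different co-components.

\begin{lemma}\label{lem:split}
Suppose that every cell is uniform, and split a cell $Z$. Then every cell is still uniform, every former cell $Z'\ne Z$ remains a cell with the same set $A(Z')$, and no new bad triple appears.
\end{lemma}
\emph{Proof.} Put $A=A(Z)$. Only the sets $V_e$ with $e\in A$ change.

Let $Z'\ne Z$ be a former cell and let $e\in A$. If $e\in A(Z')$, then $Z$ and $Z'$ are distinct $e$-cells by (\ref{eq:ecell}), so $Z'$ is still an $e$-cell after the splitting. If $e\notin A(Z')$, then $Z'\cap V_e$ was stable and remains so. Hence $Z'$ remains a uniform cell with the same set $A(Z')$.

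A new cell $Z''$ lies in a co-component $Y$ of $Z$. For $e\in A$ it is included in $V_e$ or disjoint from it, according to whether $Y$ is kept for $e$. For $e\notin A$ the set $Z\cap V_e$ is stable. So $Z''$ is uniform.

Finally, let $(z,v,w)$ be bad after the splitting, and take, in the new lists, colors $e\in (L(z)\cap L(v))\setminus L(w)$ and $f\in L(z)\cap L(w)$. If the triple was not bad before, then $w$ has just lost $e$. So $w\in Z$, and $z\in Z$ because $z$ sees $w$ and lies in $V_e$. Since $z$ has kept $e$, the vertices $z$ and $w$ lie in different co-components of $Z$. The edge $zw$ lies in $V_f$, so $f\in A$ by uniformity. But then only one co-component of $Z$ remains in $V_f$, a contradiction. \hfill$\Box$

\medskip

The \emph{type} of a triple $(z,v,w)$ is $(L(z),L(v),L(w))$. There are at most $2^{15}$ types. In a round of Phase~2 we choose, for each type, a maximal family of pairwise anticomplete bad triples of that type. Let $S$ be the set of all vertices of the chosen triples. We then split, one after the other, the cells that meet $S$ at the start of the round. Lemma~\ref{lem:split} shows that this is possible.

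By Lemma~\ref{lem:few}, $|S|\le 15\cdot 2^{15}(r+1)\rho$. Each $V_e$ is narrowed at most $|S|$ times, so (\ref{eq:round}) holds.

\begin{lemma}\label{lem:ph2}
After at most $75$ rounds of Phase~2, there is no bad triple.
\end{lemma}
\emph{Proof.} We claim that, at the start of a round, every bad triple has a vertex in a cell that meets $S$. By maximality, the triple is not anticomplete to some chosen triple of the same type. So one of its vertices $u$ equals or sees a vertex $s$ of that chosen triple. If $u=s$, the claim holds because every vertex of a bad triple lies in a cell. Otherwise note that $L(u)$ meets $L(s)$, since the two triples have the same type and the three lists of this type pairwise intersect. Then the edge $us$ lies in a cell. This proves the claim.

For a vertex $u$, let $\pi(u)$ be the sum, over $e\in L(u)$, of the clique number of the component of $V_e$ that contains $u$. We have $0\le \pi(u)\le 25$. A narrowing never increases $\pi(u)$, and by Lemma~\ref{lem:narrow} it decreases $\pi(u)$ when $u$ lies in the narrowed cell.

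Suppose that $(z,v,w)$ is bad after $75$ rounds. By Lemma~\ref{lem:split} it was bad at the start of each of them. By the claim, $\pi(z)+\pi(v)+\pi(w)$ has decreased $75$ times, and so it is zero. But the lists of a bad triple are not empty, a contradiction. \hfill$\Box$

\medskip

After at most $95$ rounds in all, the sets $V_e$ are $P_4$-free, they include the classes $I_e$, and there is no bad triple. The algorithm considers this sequence and finds a coloring. This proves Theorem~\ref{thm:alg}. \hfill$\Box$

\section{Proof of Theorem \protect{\ref{thm:hard}}}\label{sec:hard}

Membership in NP is clear. Adding a vertex that sees all others raises the chromatic number by one and creates no disconnected induced subgraph. So it suffices to treat $k=6$ for $P_4+P_2$, and $k=5$ for $P_4+P_3$.

Both reductions have the same form. Every vertex receives a list, and there are $k$ special vertices $p_1,\ldots,p_k$ with $L(p_i)=\{i\}$. The vertex $p_i$ sees every vertex whose list does not contain $i$. Certain edges are declared to be \emph{links}, and all other edges join vertices with disjoint lists. The vertices $p_i$ form a clique, so in a $k$-coloring we may assume that $p_i$ has color $i$. It follows that:
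\begin{equation}\label{eq:lists}
\begin{minipage}{0.8\textwidth}
The graph is $k$-colorable if and only if each vertex can be given a color from its list so that the two ends of every link differ.
\end{minipage}
\end{equation}
As before, $V_e$ is the set of vertices whose list contains $e$. For a set $Q$, let $M(Q)$ be the set of vertices that are anticomplete to $Q$.

Call a formula in conjunctive normal form \emph{tripartite} if its variables are partitioned into classes $1,2,3$, and each clause has two or three literals, all of the same sign and from different classes.

\begin{lemma}\label{lem:sat}
Satisfiability of tripartite formulas is NP-complete.
\end{lemma}
\emph{Proof.} Take an instance of {\sc 3-Sat}. Replace each variable $u$ by six variables $u_j,\bar u_j$ ($j=1,2,3$), where $j$ is the class. For all $i\ne j$ add the clauses $u_i\vee\bar u_j$ and $\neg u_i\vee\neg\bar u_j$. They say exactly that $u_1=u_2=u_3$ and that each $\bar u_j$ has the opposite value. In each original clause, replace the $j$-th literal by $u_j$ if it is $u$, and by $\bar u_j$ if it is $\neg u$. \hfill$\Box$

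\medskip

{\bf Case 1:} \emph{Six colors and $P_4+P_2$.}

Given a tripartite formula, we build a graph with vertices $p_1,\ldots,p_6$ and:
\begin{itemize}
\item for each variable of class $j$, a vertex with list $\{j,j+3\}$; these form a set $X_j$;
\item for each positive clause, a vertex with list $\{1,2,3\}$; these form a set $C$;
\item for each negative clause, a vertex with list $\{4,5,6\}$; these form a set $D$.
\end{itemize}
Each clause is linked to its variables. If it has no variable of class $j$, it is also linked to $p_j$ when it is positive, and to $p_{j+3}$ when it is negative. Any two vertices with disjoint lists are adjacent.

Call a variable of class $j$ true if it has color $j+3$, and false if it has color $j$. A positive clause can take color $j$ exactly when it has a true variable of class $j$. A negative clause can take color $j+3$ exactly when it has a false variable of class $j$. No two clauses are linked. By (\ref{eq:lists}), the graph is $6$-colorable if and only if the formula is satisfiable.

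It remains to show that $M(\{u,v\})$ is $P_4$-free for every edge $uv$. The list of any vertex in this set meets both $L(u)$ and $L(v)$.

Suppose that $uv$ is a link. By symmetry let $v\in C$ and $u\in X_j\cup\{p_j\}$. Every list that meets both $\{1,2,3\}$ and $\{j,j+3\}$ contains $j$, so $M(\{u,v\})\subseteq V_j$. Now $V_j$ is the union of the stable sets $C$ and $X_j\cup\{p_j\}$, and each vertex of the first has exactly one neighbor in the second. Thus $V_j$ is a disjoint union of stars, and is $P_4$-free.

Suppose that $L(u)$ and $L(v)$ are disjoint. Then $M(\{u,v\})$ contains no $p_i$. We claim that it does not contain both a variable and a clause. If it contains a vertex of $X_j$, we may assume that $j\in L(u)$ and $j+3\in L(v)$. Then $L(v)$ is disjoint from $\{1,2,3\}$, because the only list that contains $j+3$ and meets this set is $\{j,j+3\}$, and $j\notin L(v)$. Likewise $L(u)$ is disjoint from $\{4,5,6\}$. So every clause sees $u$ or $v$, as claimed. Hence $M(\{u,v\})$ is included in $X_1\cup X_2\cup X_3$ or in $C\cup D$. Both sets are complete multipartite, and so are $P_4$-free.

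\medskip

{\bf Case 2:} \emph{Five colors and $P_4+P_3$.}

Here we use formulas whose clauses have one of the forms
$$\mbox{(a) } u\vee u'\vee\neg u'',\qquad \mbox{(b) } u\vee u',\qquad \mbox{(c) } \neg u\vee\neg u'.$$
Their satisfiability is NP-complete. Indeed, clauses of forms (b) and (c) let us introduce a variable equal to the negation of any given variable, and then any clause with three literals can be written in form (a).

Besides $p_1,\ldots,p_5$, the vertices form sets $U,X_1,X_2,Y,K$. The set $U$ has one vertex for each variable, with list $\{4,5\}$. The vertices of $X_1$, $X_2$, $Y$ have lists $\{1,4\}$, $\{2,4\}$, $\{3,5\}$ respectively. Each clause receives its own new vertices, as follows.
\begin{itemize}
\item For form (a), take $x\in X_1$, $x'\in X_2$, $y\in Y$, and $q\in K$ with list $\{1,2,3\}$. The links are $qx$, $qx'$, $qy$, $xu$, $x'u'$, $yu''$.
\item For form (b), take $x\in X_1$, $x'\in X_2$, and $q\in K$ with list $\{1,2\}$. The links are $qx$, $qx'$, $xu$, $x'u'$.
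\item For form (c), take $x\in X_1$, $x'\in X_2$, $y,y'\in Y$, and $q,q'\in K$ with lists $\{1,3\}$ and $\{2,3\}$. The links are the edges of the path $u\,y\,q\,x\,x'\,q'\,y'\,u'$. Add also the edges $qx'$ and $q'x$.
\end{itemize}
Put $X=X_1\cup X_2$. Add all edges between $K$ and $U$, all edges between $X$ and $Y$, and the prescribed edges at $p_1,\ldots,p_5$. There is no other edge. Note that every edge other than a link joins disjoint lists.

Call a variable true if it has color $5$, and false if it has color $4$. In forms (a) and (b), the vertex $q$ can take color $j$ only if the vertex for the $j$-th literal takes color $4$ or $5$, and this is possible exactly when that literal is true. The vertices for the other literals can always take their colors in $\{1,2,3\}$. So the new vertices can be colored exactly when the clause is satisfied.

In form (c), if $u$ and $u'$ are both true, then $y$ and $y'$ have color $3$, so $q$ has color $1$ and $q'$ has color $2$. Then $x$ and $x'$ both need color $4$, which is impossible. If $u$ is false, we color $y,q,x,x',q',y'$ with $5,3,1,4,2,3$. The case where $u'$ is false is symmetric. By (\ref{eq:lists}), the graph is $5$-colorable if and only if the formula is satisfiable.

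We observe that the following sets are $P_4$-free.
\begin{itemize}
\item Each $V_e$. For $e\le 3$ it has maximum degree at most $1$. For $e=4,5$ its components are stars centered in $U$, single vertices, and edges $xx'$ from clauses of form (c).
\item The set $K\cup U$, which is complete bipartite.
\item The set $X\cup Y$, because $Y$ is stable, $X$ has maximum degree at most $1$, and all edges between them are present.
\item The set $K\cup X$, whose components are paths $xqx'$ and sets $\{q,q',x,x'\}$ in which only $q,q'$ are non-adjacent.
\end{itemize}
Let $Q$ induce a $P_3$. We show that $M(Q)$ lies in one of these sets. Note that $p_e\in M(Q)$ requires $e$ to be in all three lists of $Q$.

If $p_e\in Q$, then $M(Q)\subseteq V_e$. If $Q$ meets both $K$ and $U$, then $M(Q)\subseteq X\cup Y$. If $Q$ meets both $X$ and $Y$, then $M(Q)\subseteq K\cup U$.

In the remaining case $Q$ lies in $K\cup Y$, $U\cup X$, $U\cup Y$ or $K\cup X$. It meets both terms of the union, since none of $K,U,X,Y$ contains a $P_3$. The set $K\cup Y$ has maximum degree at most $1$, so it does not include $Q$. If $Q\subseteq U\cup X$, then $M(Q)\subseteq U\cup X\cup\{p_4\}=V_4$. If $Q\subseteq U\cup Y$, then similarly $M(Q)\subseteq V_5$. If $Q\subseteq K\cup X$, then $Q$ is of the form $xqx'$, $qxq'$ or $qx'q'$. In each case its three lists have no common color, and so $M(Q)\subseteq K\cup X$.

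Hence the graph is $(P_4+P_3)$-free. This proves Theorem~\ref{thm:hard}. \hfill$\Box$

\section{Some consequences}\label{sec:more}

\subsubsection*{Fewer colors, and lists}

By adding vertices that see all others, Theorem~\ref{thm:alg} extends to every $k\le 5$. In particular {\sc $4$-Coloring} is polynomial for $(P_4+P_2)$-free graphs, which is one of the six-vertex cases left unresolved in \cite{GJPS}. We do not obtain a full classification for $k=3$ or $k=4$.

Corollary~\ref{cor:main} can be compared with the classification of {\sc List $k$-Coloring} in \cite{CHS}. Assume that ${\rm P}\ne{\rm NP}$. For $k\ge 6$ the two problems are polynomial for the same graphs $H$. For $k=5$ they differ exactly when $H$ contains $P_4+P_2$ and is contained in some $P_4+rP_2$.

\subsubsection*{Graphs with no long hole}

A \emph{hole} is a chordless cycle with at least four vertices, and an \emph{antihole} is the complement of a hole with at least five vertices. Hell and Huang \cite[Problem~1]{HH} asked for the complexity of {\sc $k$-Coloring}, $k\ge 4$, in graphs that contain neither $P_6$ nor $C_5$. The case $k=4$ is polynomial \cite{CMSZ}. Stretching the first construction of Section~\ref{sec:hard} gives the answer for all $k\ge 9$.

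\begin{theorem}\label{thm:holes}
For every $k\ge 9$, {\sc $k$-Coloring} is NP-complete for graphs that contain no $P_6$ and no hole of length at least $5$.
\end{theorem}
\emph{Proof.} A vertex that sees all others lies in no $P_6$ and in no hole, so we may assume $k=9$. Take a tripartite formula and vertices $p_1,\ldots,p_9$. Each variable of class $j$ gives two linked vertices, $x\in X_j$ with list $\{j,j+3\}$ and $y\in Y_j$ with list $\{j+3,j+6\}$. Each positive clause gives a vertex in $C$ with list $\{1,2,3\}$. It is linked to the vertices $x$ of its variables, and to $p_j$ if class $j$ is absent from it. Each negative clause gives a vertex in $D$ with list $\{7,8,9\}$. It is linked to the vertices $y$ of its variables, and to $p_{j+6}$ if class $j$ is absent from it. Any two vertices with disjoint lists are adjacent.

A positive clause can be colored exactly when one of its vertices $x$ has its middle color $j+3$, and a negative clause exactly when one of its vertices $y$ has. Either of the two vertices of a variable may take this color, but not both. By (\ref{eq:lists}), the graph is $9$-colorable if and only if the formula is satisfiable.

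We claim that:
\begin{equation}\label{eq:middle}
\mbox{No link is the middle edge of a chordless path on four vertices.}
\end{equation}
Suppose that $auvb$ is such a path and that $uv$ is a link. By symmetry there are three cases. If $u\in C$ and $v=p_j$, then every other neighbor of $u$ sees $p_j$, so $a$ cannot exist. If $u\in C$ and $v\in X_j$, then $a\in Y_j\cup\{p_{j+3}\}$, while $b$ lies in $C$ or in $X_i\cup\{p_i\}$ for some $i\in\{1,2,3\}\setminus\{j\}$. If $u\in X_j$ and $v\in Y_j$, then $a\in D\cup\{p_{j+6}\}$ and $b\in C\cup\{p_j\}$. In the last two cases $a$ and $b$ have disjoint lists, so they are adjacent. This proves (\ref{eq:middle}).

Let $I$ be the intersection graph of the seventeen possible lists. The eight lists with more than one color form three paths of length $3$ between $\{1,2,3\}$ and $\{7,8,9\}$. Each of the other lists is adjacent only to the two ends of one edge of these paths, with a different edge for each list. So $I$ has no cycle of length $5$.

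Now let $v_1,\ldots,v_5$ be consecutive vertices of a hole of length at least $5$, or the first five vertices of a $P_6$. Put $L_i=L(v_i)$. Each of $v_2v_3$, $v_3v_4$, $v_4v_5$ is the middle edge of a chordless path on four vertices. By (\ref{eq:middle}),
$$L_2\cap L_3=L_3\cap L_4=L_4\cap L_5=\emptyset.$$
Non-adjacent vertices have intersecting lists, so $L_1,L_4,L_2,L_5,L_3,L_1$ is a closed walk in $I$. The lists $L_4,L_2,L_5,L_3$ induce a path in $I$, so they are distinct. The list $L_1$ differs from them, since none of them meets both $L_3$ and $L_4$. Hence $I$ has a cycle of length $5$, a contradiction. \hfill$\Box$

\medskip

Every prism other than the antihole on six vertices contains a hole of length at least $5$. So, among the configurations excluded in \cite{MT}, the graphs of Theorem~\ref{thm:holes} can contain only antiholes. Allowing antiholes therefore makes coloring hard even for a fixed number of colors, although a maximum stable set of these graphs can be found in polynomial time \cite{ACPRS}. We do not settle the question of Hell and Huang for $5\le k\le 8$.

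\end{document}
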